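\documentclass[a4paper,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\br}{\bm r}
\newcommand{\bk}{\bm k}
\newcommand{\be}{\bm e}
\newcommand{\bz}{\bm z}
\newcommand{\bn}{\bm\nu}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Run-and-tumble particles in two dimensions: Joint position distribution for any number of orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the time-dependent joint position distribution of a planar run-and-tumble particle with $n$ equally spaced orientations, for every $n\ge3$ and every rotation-invariant tumbling rule. The density is a sum, over the chords of a regular $n$-gon, of step functions multiplied by entire functions. Whatever the value of $n$, each entire function is a double contour integral of an elementary function. The marginal along any direction requires only single integrals. For nearest-neighbour tumbles we find all the singularities of the density. Its $(d-2)$th derivative jumps by an explicit amount across a diagonal spanning $d$ sides, with one exception: the diameters carry no singularity when $4$ divides $n$. We also obtain the short-time profile and, for all $n$, the angular dependence and an exact self-duality of the large deviation function.
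\end{abstract}

\maketitle

\section{Introduction}

An active particle converts energy from its environment into persistent motion. Swimming bacteria and self-propelled colloids are familiar examples \cite{Berg,Bechinger}. Persistence makes the position statistics of even one such particle very different from those of a Brownian particle.

The run-and-tumble particle (RTP) is a minimal model of this behaviour. It moves at constant speed and changes direction at random times. In one dimension its position distribution is the classical solution of the telegraph equation \cite{telegraph}. In two dimensions the distribution is known when each new direction is drawn uniformly from the circle \cite{Stadje}.

Less is known for a finite set of directions. Santra, Basu and Sabhapandit \cite{SBS} considered an $n$-state RTP whose orientation turns by $\pm2\pi/n$. They calculated its marginal distributions along the coordinate axes for $n=3$ and $4$, and large deviation functions along the $x$-axis. Joint distributions are available for three directions \cite{three,CC}. They are also known for four directions with right-angle turns, where the motion splits into two telegraph processes \cite{four,Smith}, and for the cyclic four-direction motion \cite{OGZ}. A similar splitting solves a hexagonal model with two additional rest states \cite{Smith}. For general $n$, Kolesnik and Turbin derived an $n$th-order equation for the density under uniform tumbling \cite{KT}. Lachal \cite{Lachal} and Cinque and Cintoli \cite{CC} expressed the density by integrating the joint law of the $n$ occupation times over a polytope of dimension $n-3$. One-dimensional projections can be computed from recursively defined series \cite{Sericola}. To our knowledge, neither an explicit joint density nor its singularity structure has been obtained for the model of Ref.~\cite{SBS} with any $n\ge5$.

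In this article we solve the model for all $n$ and for arbitrary rotation-invariant tumbling rates. We combine two ideas from other fields. The first is the Chambers relation for an electron on a lattice in a magnetic field \cite{Chambers}, which isolates the angular dependence of a determinant. The second is that the jump of a multivariate spline across a wall is a residue \cite{walls}; related contour representations occur in the theory of hyperbolic equations \cite{ABG}. We prove the versions of both that we need.

Section~\ref{sec:model} defines the models and summarizes the results. The joint and marginal distributions are derived in Sec.~\ref{sec:gen}. Section~\ref{sec:nn} treats the singularities and the short-time regime of the nearest-neighbour dynamics, and Sec.~\ref{sec:ld} treats large deviations. We conclude in Sec.~\ref{sec:con}. The longer derivations are in the Appendices.

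\section{Models and Results}\label{sec:model}

The position $\br=(x,y)$ evolves according to
\begin{equation}
\dot\br=v_0\,\be_{j(t)},\qquad \be_j=(\cos\theta_j,\sin\theta_j),\qquad \theta_j=\frac{2\pi j}{n},
\end{equation}
where $n\ge3$ and $j$ is taken modulo $n$. The orientation jumps from $j$ to $j+m$ with rate $w_m\ge0$. We put $w_0=0$ and $\gamma=\sum_mw_m>0$, and choose units with $v_0=1$. The particle starts at the origin with a uniformly distributed orientation. We distinguish two cases.

\medskip\noindent I. {\bf General dynamics:} The rates $w_m$ are arbitrary. This includes uniform tumbling \cite{KT}, cyclic motion with equal rates \cite{Lachal}, and models with chirality or reversals.

\medskip\noindent II. {\bf Nearest-neighbour dynamics:} Here $w_1=w_{n-1}=\gamma/2$. This is the $n$-state model of Ref.~\cite{SBS}.

\medskip
At time $t$ the particle lies in the regular polygon with vertices $t\be_j$. For $0\le i<j\le n-1$, we call the segment from $t\be_i$ to $t\be_j$ a \emph{chord} of \emph{span} $d=j-i$. Chords are thus the sides and diagonals of the polygon. To each chord we attach
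\begin{equation}\label{geom}
\begin{gathered}
\alpha=\frac{\pi d}{n},\qquad \phi_{ij}=\frac{\pi(i+j)}{n},\qquad
\bn_{ij}=(\cos\phi_{ij},\sin\phi_{ij}),\qquad \bn_{ij}^\perp=(-\sin\phi_{ij},\cos\phi_{ij}),\\
X_{ij}=\br\cdot\bn_{ij},\qquad Y_{ij}=\br\cdot\bn_{ij}^\perp,\qquad \xi_{ij}=X_{ij}-t\cos\alpha .
\end{gathered}
\end{equation}
Here $\xi_{ij}$ is the signed distance from the chord. The part of the polygon with $\xi_{ij}>0$ contains the vertices $i+1,\dots,j-1$, and we call it the \emph{cap} of the chord.

Our results are as follows.
\begin{itemize}
\item For the general dynamics, the joint density inside the polygon is $e^{-\gamma t}\sum_{i<j}\Theta(\xi_{ij})W_{j-i}(X_{ij},Y_{ij},t)$. The entire functions $W_d$ are given in Eq.~\eqref{W}. The marginal along any direction is given in Eqs.~\eqref{marg} and \eqref{V}.

\item For the nearest-neighbour dynamics, the density fails to be analytic exactly on the diagonals, with the diameters left out when $4$ divides $n$. The leading singularity on each diagonal is given in Eq.~\eqref{sing}.

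\item In the same model, the short-time density at fixed $\br/t$ is of order $\gamma^dt^{d-2}$, where $d$ is the smallest span of a cap containing the point. The profile is given in Eq.~\eqref{short}.

\item The large deviation function increases strictly as $\br/t$ is rotated from the direction of a vertex to that of the middle of a side. For the nearest-neighbour dynamics, its anisotropy begins at order $|\br/t|^n$, and its marginal along the $x$-axis obeys the duality \eqref{dual}.
\end{itemize}

\section{General $n$-state dynamics}\label{sec:gen}

\subsection{Generating function and moments}

The distribution $P_j(\br,t)$ of position and orientation satisfies the Fokker-Planck equation
\begin{equation}
\partial_tP_j=-\be_j\cdot\nabla P_j-\gamma P_j+\sum_lw_{j-l}P_l .
\end{equation}
Let $\bk=k(\cos\phi,\sin\phi)$, and let $\bm1$ be the vector of ones. Transforming this equation gives
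\begin{equation}\label{Fdef}
F(s,\bk)\equiv\int_0^\infty dt\,e^{-(s-\gamma)t}\langle e^{\bk\cdot\br(t)}\rangle
=\frac1n\bm1^T(s-H)^{-1}\bm1,\qquad H_{jl}=w_{j-l}+(\bk\cdot\be_j)\delta_{jl}.
\end{equation}

We pass to the basis $n^{-1/2}e^{\ii m\theta_j}$, $m=0,\dots,n-1$. In this basis $H$ has diagonal entries $\mu_m=\sum_lw_le^{-\ii m\theta_l}$, and it couples $m$ cyclically to $m\pm1$ with amplitude $(k/2)e^{\mp\ii\phi}$. The function $F$ is the $(0,0)$ entry of $(s-H)^{-1}$. Define the tridiagonal determinants
\begin{equation}
K_{l,m}=(s-\mu_m)K_{l,m-1}-\frac{k^2}4K_{l,m-2},\qquad K_{l,l-1}=1,\quad K_{l,l-2}=0,
\end{equation}
and the two polynomials
\begin{equation}\label{NQ}
N(s,k)=K_{1,n-1},\qquad Q(s,k)=(s-\gamma)K_{1,n-1}-\frac{k^2}4\left(K_{2,n-1}+K_{1,n-2}\right).
\end{equation}
The $(0,0)$ cofactor of $s-H$ is $N$. In $\det(s-H)$, the permutations consisting of fixed points and neighbouring transpositions sum to $Q$. The only other contributions come from the two $n$-cycles, and they equal $-(k/2)^ne^{\pm\ii n\phi}$. Therefore, also for complex $k$ and $\phi$,
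\begin{equation}\label{F}
F=\frac ND,\qquad D\equiv\det(s-H)=Q(s,k)-2(k/2)^n\cos n\phi .
\end{equation}

It follows that, at all times, the moments of order less than $n$ are rotation invariant. The position distribution also has the reflection symmetries of the polygon, even when the tumbling is chiral.

For the nearest-neighbour dynamics, $\mu_m=\gamma\cos\theta_m$. Then $H$ is the Harper matrix with flux $1/n$, and the expression for $D$ is the Chambers relation \cite{Chambers}. With $g=\gamma/2$, $u=k^2/4$ and $\omega=(\sqrt5-1)/2$, the first two new cases are
\begin{align*}
n=5:\quad N&=(s^2+gs-g^2-u)^2-u(s-\omega g)^2,\\
Q&=s^5-5(g^2+u)s^3+5(g^4+\omega^2g^2u+u^2)s-2g^5;\\
n=6:\quad N&=(s^2-g^2-u)\left[(s+2g)(s^2-g^2)-3us\right],\\
Q&=s^6-6(g^2+u)s^4+(9g^4+6g^2u+9u^2)s^2-4g^6-2u^3 .
\end{align*}

\subsection{Position distribution}

Put $a_l=s-\bk\cdot\be_l$. Expanding Eq.~\eqref{Fdef} in the number $L$ of tumbles gives
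\begin{equation}\label{paths}
F=\frac1n\sum_{L\ge0}\ \sum_{j_0,\dots,j_L}w_{j_1-j_0}\cdots w_{j_L-j_{L-1}}\,f,\qquad f=\prod_la_l^{-m_l},
\end{equation}
where $m_l$ counts the occurrences of $l$ in the sequence $j_0,\dots,j_L$. The weights at order $L$ add up to $\gamma^L$. The series therefore converges absolutely and locally uniformly wherever all $|a_l|>\gamma$. Each $f$ is the transform, with kernel $e^{\bk\cdot\br-st}$, of the measure on $(\br,t)$ obtained by integrating over the durations of the $L+1$ runs.

The distribution has three parts, according to the number of distinct orientations used. Trajectories with one orientation put mass $e^{-\gamma t}/n$ on each vertex.

Trajectories with exactly two orientations $i,j$ end on the chord, at a point $(t-\tau)\be_i+\tau\be_j$. Let $w=w_d$ and $w'=w_{n-d}$. Those with $2p+1$ tumbles have weight $(w+w')[ww'\tau(t-\tau)]^p/p!^2$. Those with $2p+2$ tumbles have weight $ww't\,[ww'\tau(t-\tau)]^p/[p!(p+1)!]$. The density in $\tau$ thus takes the usual telegraph form
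\begin{equation}\label{line}
\frac{e^{-\gamma t}}n\left[(w+w')I_0(\beta)+\frac{2ww't}{\beta}I_1(\beta)\right],\qquad \beta=2\sqrt{ww'\tau(t-\tau)},
\end{equation}
where $I_0$ and $I_1$ are modified Bessel functions.

The remaining trajectories produce a two-dimensional density, which we write as $e^{-\gamma t}G(\br,t)$. To find it, we associate with each chord the variables
\begin{equation}\label{vars}
\bk=\kappa\,\bn_{ij}+q\,\bn_{ij}^\perp,\qquad s=\sigma+\kappa\cos\alpha,
\end{equation}
and the linear operation
\begin{equation}\label{Rdef}
\cR_{ij}[f]=\frac1{(2\pi\ii)^3}\oint_{|\kappa|=R}d\kappa\oint_{|\sigma|=2\gamma}d\sigma\oint_{|q\sin\alpha-\sigma|=2\gamma}dq\ f\,e^{st-\bk\cdot\br},\qquad R=2\gamma n^3 .
\end{equation}
All circles in this paper are traversed anticlockwise.

We show in Appendix~\ref{app:inv} that $\cR_{ij}[f]=0$ if $f$ contains at most two distinct factors $a_l$. For every other $f$, we show that the inverse transform inside the polygon is
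\begin{equation}\label{single}
\sum_{i<j}\Theta(\xi_{ij})\,\cR_{ij}[f].
\end{equation}
On the contours all $|a_l|\ge2\gamma$, so the series \eqref{paths} can be summed under the integral. This gives $G=\sum_{i<j}\Theta(\xi_{ij})\cR_{ij}[F]$.

Because $\phi$ enters Eq.~\eqref{F} only through $\cos n\phi$, one of the three integrals can now be done exactly (Appendix~\ref{app:red}). We arrive at our main result. For $\br$ inside the polygon and off the chords,
\begin{equation}\label{G}
\boxed{\,G(\br,t)=\sum_{0\le i<j\le n-1}\Theta(\xi_{ij})\,W_{j-i}(X_{ij},Y_{ij},t),\,}
\end{equation}
where, with $\alpha=\pi d/n$,
\begin{equation}\label{W}
\boxed{\,W_d(X,Y,t)=\frac{(-1)^d}{2n}\oint_{|k|=R}\frac{k\,dk}{2\pi\ii}\oint_{|s-k\cos\alpha|=2\gamma}\frac{ds}{2\pi\ii}\,
\frac{N(s,k)\,e^{st-k(X\cos\chi+Y\sin\chi)}}{(k/2)^n\sin n\chi}\,}
\end{equation}
and
\begin{equation}\label{chi}
\chi=\frac2n\arcsin\sqrt{\frac12-\frac{(-1)^dQ(s,k)}{4(k/2)^n}} .
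\end{equation}
The arcsine is the principal branch. The sign of the square root is fixed by $\mathrm{Re}\,[k\sin\chi/(s-k\cos\alpha)]>0$.

The integrand is elementary, and no eigenvalue of $H$ has to be found. Since the contours are compact, $W_d$ is an entire function of $(X,Y,t)$. Hence $G$ is analytic in each cell cut out by the diagonals, and its analytic expression changes by exactly $W_d$ across a chord of span $d$.

There is also an explicit series for $W_d$. For $l\ne i,j$, let
\begin{equation}\label{h}
h_l=\be_l\cdot\bn_{ij}-\cos\alpha=2\sin\frac{\pi(l-i)}n\sin\frac{\pi(j-l)}n,\qquad y_l=\be_l\cdot\bn_{ij}^\perp .
\end{equation}
Drop the subscripts on $\xi$ and $Y$, and put $t_\pm=(t\pm Y/\sin\alpha)/2$ and $M=\sum_{l\ne i,j}m_l$. A term of Eq.~\eqref{paths} contributes to $W_d$ only if $m_i,m_j,M\ge1$, and then (Appendix~\ref{app:inv})
\begin{equation}\label{poly}
\cR_{ij}[f]=\frac1{2\sin\alpha}\sum_{\{p_l\ge0\}}\frac{\xi^{M+|p|-1}}{(M+|p|-1)!}
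\left[\prod_{l\ne i,j}\binom{-m_l}{p_l}\frac{(\partial_t+y_l\partial_Y)^{p_l}}{h_l^{m_l+p_l}}\right]
\frac{t_-^{m_i-1}\,t_+^{m_j-1}}{(m_i-1)!\,(m_j-1)!},
\end{equation}
with $|p|=\sum_lp_l$. This sum is finite. It is a homogeneous polynomial of degree $L-2$, divisible by $\xi^{M-1}$. Keeping the terms with $L\le L_0$ in $G$ omits only trajectories with more than $L_0$ tumbles. The resulting $L^1$ error in the density is therefore at most $e^{-\gamma t}\sum_{L>L_0}(\gamma t)^L/L!$.

\subsection{Marginal distribution}

Fix a real angle $\phi$ and consider $x_\phi=x\cos\phi+y\sin\phi$. Let $c$ run over the distinct values of $\cos(\theta_j-\phi)$. Each value belongs to one or two orientations. The same method gives (Appendix~\ref{app:marg})
\begin{equation}\label{marg}
P(x_\phi,t)=\sum_c\left[p_c(t)\,\delta(x_\phi-ct)+e^{-\gamma t}\,\Theta(ct-x_\phi)\,V_c(x_\phi,t)\right],
\end{equation}
with
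\begin{equation}\label{V}
V_c(x_\phi,t)=\oint_{|k|=R'}\frac{dk}{2\pi\ii}\,e^{-kx_\phi}\sum_{|\lambda-kc|<2\gamma}\operatorname*{Res}_{s=\lambda}\frac{N(s,k)\,e^{st}}{Q(s,k)-2(k/2)^n\cos n\phi}.
\end{equation}
Here $R'$ is any radius with $R'|c-c'|>4\gamma$ for all $c\ne c'$. The inner sum involves at most two roots $\lambda$ of the denominator, and a simple root contributes $Ne^{\lambda t}/\partial_sQ$. If $c$ belongs to one orientation, then $p_c=e^{-\gamma t}/n$. If it belongs to two, then $p_c$ is $2e^{-\gamma t}/n$ plus the integral of Eq.~\eqref{line} over their chord.

As a check, take the nearest-neighbour dynamics with $n=3$ and $\phi=0$. Equation~\eqref{F} reduces to
\[
F=\frac{2s+\gamma-k}{2s^2-(\gamma+k)s-(\gamma^2-\gamma k+k^2)} .
\]
For $x=zt$ with $-1/2<z<1$, only $c=1$ contributes, and $4\lambda=\gamma+k+\sqrt{9k^2-6\gamma k+9\gamma^2}$. The substitution $3k-\gamma=\sqrt2\,\gamma(\zeta-1/\zeta)$ gives
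\begin{align*}
e^{-\gamma t}V_1&=\frac\gamma9e^{-\gamma t(z+2)/3}\oint\frac{d\zeta}{2\pi\ii\zeta}\Big(4+\sqrt2\,\zeta+\frac{2\sqrt2}\zeta\Big)
\exp\Big[\frac{\sqrt2\,\gamma t}6\Big(2(1-z)\zeta+\frac{1+2z}\zeta\Big)\Big]\\
&=\frac\gamma9e^{-\gamma t(z+2)/3}\Big[4I_0\Big(\frac{2\gamma t\Delta}3\Big)+\frac{5-2z}\Delta I_1\Big(\frac{2\gamma t\Delta}3\Big)\Big],\qquad \Delta=\sqrt{(1+2z)(1-z)} .
\end{align*}
This is the three-state result of Ref.~\cite{SBS}.

\section{Nearest-neighbour dynamics}\label{sec:nn}

\subsection{Singularities along the diagonals}

For this dynamics Eq.~\eqref{line} puts mass only on the sides of the polygon. The diagonals carry no mass, but they are visible in the density.

After a rotation, any diagonal has span $2\le d\le n/2$. A sequence that contains both $i$ and $j$ must traverse one of the two arcs between them, so $M\ge d-1$. For $d<n/2$, equality holds only for $i,i+1,\dots,j$ and its reverse. Each of these has weight $(\gamma/2)^d/n$. Equations \eqref{h} and \eqref{poly} then give
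\begin{equation}\label{sing}
W_d=A_d\,\frac{\xi^{d-2}}{(d-2)!}+O(\xi^{d-1}),\qquad
A_d=\frac{2(\gamma/4)^d}{n\sin(\pi d/n)\prod_{l=1}^{d-1}\sin^2(\pi l/n)} .
\end{equation}
Away from the intersections of diagonals, the $(d-2)$th normal derivative of the density thus jumps by $A_de^{-\gamma t}$, and all lower derivatives are continuous. The jump is constant along the diagonal. In particular, for every $n\ge5$ the density itself is discontinuous across the shortest diagonals at all times.

For a diameter, $d=n/2$, both arcs contribute. The $h_l$ have opposite signs on the two arcs, so $A_d$ is replaced by $[1+(-1)^{d-1}]A_d$. If $n\equiv2\pmod4$, the jump is doubled. If $4$ divides $n$, it cancels. We prove in Appendix~\ref{app:diam} that the cancellation then holds to all orders:
\begin{equation}\label{zero}
W_{n/2}\equiv0\qquad\text{if $4$ divides $n$.}
\end{equation}
Consequently, inside the polygon, the set where the density is not analytic is exactly the union of the diagonals, with the diameters left out when $4$ divides $n$. The triangle has no diagonals, and both diagonals of the square are diameters. The previously solved cases $n=3,4$ are therefore the only ones whose density is smooth throughout the interior.

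These results have a spectral meaning. For real $k$, the eigenvalues of $H$ sweep out $n$ bands as $\phi$ varies. The $s$-contour in Eq.~\eqref{W} surrounds the $d$th gap, whose edges are branch points of the integrand. Equation~\eqref{zero} is the real-space counterpart of the known closing of the central gap of the Harper operator \cite{gap}.

\subsection{Short-time distribution}

Fix $\bz=\br/t$ inside the polygon and off the chords. Define $\bn_{i,i+d}$ by Eq.~\eqref{geom} for all $i=0,\dots,n-1$. Let $d$ be the smallest integer such that $\bz\cdot\bn_{i,i+d}>\cos(\pi d/n)$ for some $i$. Then $2\le d\le\lceil n/2\rceil$.

A trajectory whose orientations lie in an arc of span less than $d$ ends in the corresponding closed cap, so it cannot reach $\bz t$. At least $d$ tumbles are therefore needed, and with exactly $d$ they must all have the same sense. Relabel such a sequence as $0,\dots,d$ or its reverse. In Eq.~\eqref{single} only the chord $(0,d)$ contributes, because the step functions of all shorter chords vanish. Using Eq.~\eqref{poly} and summing over these sequences, we obtain
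\begin{equation}\label{short}
G(\bz t,t)=\frac{A_d\,t^{d-2}}{(d-2)!}\sum_{i=0}^{n-1}\Big(\bz\cdot\bn_{i,i+d}-\cos\frac{\pi d}n\Big)_+^{d-2}+O(t^{d-1}),
\end{equation}
where $(\xi)_+^p=\xi^p\,\Theta(\xi)$. The error term follows because the terms with $L$ tumbles are of degree $L-2$ in a convergent series.

The polygon thus splits into nested regions, and the density drops by a factor of order $\gamma t$ from each region to the next one inward. For $n=4$, Eq.~\eqref{short} gives $\gamma^2/8$. This agrees with the known product of two telegraph densities \cite{four,Smith}: each tends to $\gamma/4$, and the Jacobian is $2$.

\section{Large deviations}\label{sec:ld}

We now assume that the orientation process is irreducible. For real $\bk$, the Perron eigenvalue $\Lambda(k,\phi)$ of $H$ is simple and analytic in $\bk$, and $t^{-1}\ln\langle e^{\bk\cdot\br}\rangle\to\Lambda-\gamma$. Since this limit is finite and differentiable, the G\"artner-Ellis theorem applies \cite{DZ}, as is standard for RTPs \cite{GR}. The large deviation functions of $\br/t$ and of $x_\phi/t$ are
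\begin{equation}\label{Phi}
\Phi(\bz)=\gamma+\sup_{\bk}\,[\bk\cdot\bz-\Lambda],\qquad
\Phi_\phi(z)=\gamma+\sup_{k\in\mathbb R}\,[kz-\Lambda(k,\phi)] .
\end{equation}
By Eq.~\eqref{F}, $\Lambda$ is the largest real root of
\begin{equation}\label{Lam}
Q(\Lambda,k)=2(k/2)^n\cos n\phi .
\end{equation}
We derive three consequences in Appendix~\ref{app:ld}. Let $\psi$ denote the polar angle of $\bz$.

First, for any such tumbling rule and fixed $|\bz|>0$, the function $\Phi$ is strictly increasing in $\psi\in[0,\pi/n]$ inside the polygon. At exponential order, a given large displacement is therefore most likely towards a vertex and least likely towards the middle of a side.

Second, for the nearest-neighbour dynamics and $\eta=1-\cos(2\pi/n)$,
\begin{equation}\label{aniso}
\Phi(\bz)=\Phi_{\rm iso}(|\bz|)-\frac{\gamma\eta^n}{n^2}|\bz|^n\cos n\psi+O(|\bz|^{n+1}),\qquad
\Phi_{\rm iso}=\frac{\gamma\eta}2|\bz|^2+O(|\bz|^4).
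\end{equation}
The quadratic term corresponds to the diffusion constant $D_{\rm eff}=1/(2\gamma\eta)$.

Third, for the same dynamics, the function $\Psi(z)=1-\Phi_0(z)/\gamma$ is its own inverse:
\begin{equation}\label{dual}
\Psi(\Psi(z))=z,\qquad 0\le z\le1 .
\end{equation}
This follows from the Aubry-Andr\'e duality \cite{AA} of $H$. It means that the Gaussian core determines the ballistic edge. For instance, $\Phi_0(z)\simeq\gamma[1-\sqrt{2(1-z)/\eta}]$ as $z\to1$. The functions found in Ref.~\cite{SBS} satisfy $3(z^2+\Psi^2)+2z\Psi-2(z+\Psi)=1$ for $n=3$, and $z^2+\Psi^2=1$ for $n=4$. Both relations are symmetric in $z$ and $\Psi$, as Eq.~\eqref{dual} requires.

\section{Conclusion}\label{sec:con}

We have obtained the joint and marginal position distributions of the planar $n$-state RTP for all $n$, all times and all rotation-invariant tumbling rates. The solution is organized by the chords of the polygon, and the dimension of the integrals does not grow with $n$. For nearest-neighbour tumbles it reveals singularities along the diagonals, which are present for every $n\ge5$ and absent for $n=3,4$.

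We have not reduced $W_d$ to tabulated special functions, and our long-time results are at exponential order only. It would be interesting to follow Eq.~\eqref{G} to the active Brownian limit $n\to\infty$ with $\gamma\propto n^2$. Another question is whether a similar decomposition exists in a trap or near an absorbing wall.

\appendix

\section{Inversion for a Single Sequence of Orientations}\label{app:inv}

Here we prove Eqs.~\eqref{single} and \eqref{poly}. Equation~\eqref{single} is a version, for a convex polygon, of the wall-crossing formula for splines \cite{walls}.

\emph{The contours.} Fix a chord and put $b=\sigma-q\sin\alpha$. In the variables \eqref{vars},
\begin{equation}\label{as}
a_j=b,\qquad a_i=2\sigma-b,\qquad a_l=\sigma-qy_l-\kappa h_l\quad(l\ne i,j).
\end{equation}
The contour in Eq.~\eqref{Rdef} is the torus $|\sigma|=|b|=2\gamma$, $|\kappa|=R$. Since $\sin(\pi/n)\ge2/n$, we have $\sin\alpha\ge2/n$ and $|h_l|\ge8/n^2$. Hence, for $|\sigma|,|b|\le2\gamma$ and $|\kappa|=R$,
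\begin{equation}\label{bounds}
|q|\le2\gamma n,\qquad |\sigma-qy_l|\le2\gamma(n+1),\qquad |\kappa h_l|\ge16\gamma n .
\end{equation}
In particular, all $n$ factors have modulus at least $2\gamma$ on the torus.

\emph{Vanishing terms.} If $m_j=0$, the integrand is holomorphic in the disc $|b|\le2\gamma$ at fixed $\sigma,\kappa$. If $m_i=0$, it is holomorphic in $|\sigma|\le2\gamma$ at fixed $b,\kappa$. If $M=0$, it is entire in $\kappa$. In each case $\cR_{ij}[f]=0$. This covers every $f$ with at most two distinct factors.

\emph{Three distinct factors.} Let $f=a_i^{-m_i}a_j^{-m_j}a_l^{-m_l}$ with positive exponents $m_i,m_j,m_l$. Define $\tau_i,\tau_j,\tau_l$ by $(\br,t)=\sum_p\tau_p(\be_p,1)$, so that $st-\bk\cdot\br=\sum_pa_p\tau_p$. The Jacobian of this map is $J=2|h_l|\sin\alpha$, twice the area of the triangle $\be_i\be_j\be_l$. The inverse transform of $f$ therefore equals
\[
\Pi_f=\frac1J\prod_{p=i,j,l}\frac{\tau_p^{m_p-1}}{(m_p-1)!}
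\]
in the triangle with vertices $t\be_i,t\be_j,t\be_l$, and vanishes outside it.

To evaluate $\cR_{ij}[f]$, first use $dq=-db/\sin\alpha$. Integrate over $\kappa$ with $d\kappa=-da_l/h_l$, then over $\sigma$ with $d\sigma=da_i/2$, and finally over $b=a_j$. Each circle encloses the origin of the new variable once. Thus
\[
\cR_{ij}[f]=\operatorname{sgn}(h_l)\,\Pi_f ,
\]
and by Eq.~\eqref{h} the sign is positive exactly when $i<l<j$. If the three indices in increasing order are $p<p'<p''$, the sum \eqref{single} becomes
\[
\left[\Theta(\xi_{pp''})-\Theta(\xi_{pp'})-\Theta(\xi_{p'p''})\right]\Pi_f .
\]
Up to boundaries, the cap of $(p,p'')$ is the disjoint union of the triangle and the caps of $(p,p')$ and $(p',p'')$. The bracket is therefore the indicator function of the triangle, which proves Eq.~\eqref{single} in this case.

\emph{More factors.} No three vertices are collinear, so any three of the linear forms $a_l$ are a basis. Suppose $f$ contains at least four distinct factors. Express one of them through three others, $a_p=\sum_lc_la_l$, and multiply $f$ by $1=\sum_lc_la_l/a_p$. Repeat this in each resulting term until one of those three factors has disappeared. This writes $f$ as a finite linear combination of monomials with exactly one distinct factor fewer. By induction, $f$ is a combination of monomials with exactly three distinct factors, and Eq.~\eqref{single} follows by linearity. Uniqueness of the Laplace transform gives the identity for almost every $(\br,t)$. Both sides are homogeneous in $(\br,t)$, so it is an identity of densities at every $t>0$.

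\emph{The polynomial.} By Eq.~\eqref{bounds}, the expansion
\[
a_l^{-m_l}=\sum_{p_l\ge0}\binom{-m_l}{p_l}(\sigma-qy_l)^{p_l}(-\kappa h_l)^{-m_l-p_l}
\]
converges uniformly on the torus. The exponent is $\sigma t-qY-\kappa\xi=a_it_-+a_jt_+-\kappa\xi$. Hence $\sigma-qy_l$ can be replaced by $\partial_t+y_l\partial_Y$, acting at fixed $\xi$. With $M'=M+|p|$, the $\kappa$-integral of $(-\kappa)^{-M'}e^{-\kappa\xi}$ gives $-\xi^{M'-1}/(M'-1)!$. The other two integrals give $-t_-^{m_i-1}t_+^{m_j-1}/[2\sin\alpha\,(m_i-1)!(m_j-1)!]$. Together these yield Eq.~\eqref{poly}.

\section{Reduction to a Double Integral}\label{app:red}

The quantity $(2\pi\ii)^3\cR_{ij}[F]$ is the integral of the form $Fe^{st-\bk\cdot\br}\,d\kappa\wedge ds\wedge dq$. This form is holomorphic, and hence closed, in the region of $\mathbb C^3$ where all $|a_l|>\gamma$. We deform the torus within this region.

Let $|k|=R$, $|\sigma|=|b|=2\gamma$ and $q=(\sigma-b)/\sin\alpha$. For $0\le\epsilon\le1$, set
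\[
s=\sigma+k\cos\alpha,\qquad \kappa=k\sqrt{1-\epsilon q^2/k^2}.
\]
The original torus is $\epsilon=0$. We have $|k-\kappa|\le|q|^2/R\le2\gamma/3$. Each factor $a_l$, including $a_i$ and $a_j$, differs from its value at $\epsilon=0$ by $(k-\kappa)\,\be_l\cdot\bn_{ij}$. All factors thus keep a modulus of at least $4\gamma/3$. By Stokes' theorem, the integral does not depend on $\epsilon$.

At $\epsilon=1$ we have $\kappa^2+q^2=k^2$ and $d\kappa\wedge ds\wedge dq=(k/\kappa)\,dk\wedge d\sigma\wedge dq$. Put $\chi=\arcsin(q/k)$. Then $\kappa=k\cos\chi$, and $\bk$ has polar coordinates $(k,\phi_{ij}+\chi)$. Since $n\phi_{ij}\equiv\pi d\pmod{2\pi}$, Eq.~\eqref{F} gives
\begin{equation}\label{Dchi}
D=Q(s,k)-2(-1)^d(k/2)^n\cos n\chi .
\end{equation}

Fix $k$ and $\sigma$, and count the zeros of $D$ inside the $q$-circle. Multiply the off-diagonal entries $w_{j-l}$ of $H$ by a factor decreasing from $1$ to $0$. On the circle, $s-H$ stays strictly diagonally dominant, so its determinant never vanishes there. Hence $D$ has as many zeros inside the circle as $\prod_la_l$. By Eqs.~\eqref{as} and \eqref{bounds}, and the bound on $k-\kappa$, only $a_j=b+(k-\kappa)\cos\alpha$ can vanish inside. By Rouch\'e's theorem it does so exactly once.

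Thus $D$ has a single, simple zero inside the circle. Since $dq=\kappa\,d\chi$, the $q$-integral equals the residue
\[
\frac{kN\,e^{st-\bk\cdot\br}}{\partial_\chi D}
=\frac{(-1)^d\,kN\,e^{st-k(X_{ij}\cos\chi+Y_{ij}\sin\chi)}}{2n(k/2)^n\sin n\chi}.
\]
This is the integrand of Eq.~\eqref{W}.

It remains to identify the branch. At the zero, $|\sin\chi|\le2\gamma n/R=n^{-2}$, so $|n\chi/2|\le\pi/(4n)$. Solving $D=0$ for $\sin^2(n\chi/2)$ therefore gives Eq.~\eqref{chi} with the principal arcsine, and $|\sin(n\chi/2)|<1$. The zero lies inside the circle, so $|k\sin\alpha\sin\chi-\sigma|<|\sigma|$. This implies the stated sign condition.

\section{Details of the Marginal Distribution}\label{app:marg}

At fixed $\phi$, the factors in Eq.~\eqref{paths} are $a_c=s-kc$. Terms with one distinct factor give the atoms $p_c$. Define
\[
\cR_c[f]=\oint_{|k|=R'}\frac{dk}{2\pi\ii}\oint_{|a_c|=2\gamma}\frac{ds}{2\pi\ii}\,f\,e^{st-kx_\phi}.
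\]
For $|a_c|\le2\gamma$, every other factor has modulus greater than $2\gamma$. Hence $\cR_c[f]=0$ if $f$ does not contain $a_c$. It also vanishes if $f$ contains only $a_c$, since the integrand is then entire in $k$ at fixed $a_c$.

Let $f=a_c^{-m}a_{c'}^{-m'}$ with $c>c'$, and define $\tau,\tau'$ by $t=\tau+\tau'$ and $x_\phi=c\tau+c'\tau'$. The inverse transform of $f$ is
\[
\Pi_f=\frac{\tau^{m-1}\,\tau'^{\,m'-1}}{(c-c')(m-1)!(m'-1)!}
\]
for $c't<x_\phi<ct$, and zero otherwise. Taking residues in $a_c$ and $a_{c'}$ gives $\cR_c[f]=\Pi_f=-\cR_{c'}[f]$. The inverse transform is therefore $\sum_c\Theta(ct-x_\phi)\cR_c[f]$.

Partial fractions, as in Appendix~\ref{app:inv}, extend this to every $f$ with at least two distinct factors. Summing the uniformly convergent series and doing the $s$-integral gives Eqs.~\eqref{marg} and \eqref{V}. By the zero-counting argument of Appendix~\ref{app:red}, the number of enclosed roots equals the number of orientations that share the value $c$.

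\section{Absence of a Singularity on the Diameters}\label{app:diam}

Let $d=n/2$ be even. Take the chord $(0,d)$, so that $\alpha=\phi_{0d}=\pi/2$, and fix $|k|=R$. At $\phi=\pi/2$, the matrix $H$ has diagonal entries $k\sin\theta_l$, which vanish at $l=0$ and $l=d$.

Deleting these two sites leaves two blocks $B_\pm$, on the sites $\pm1,\dots,\pm(d-1)$. Both are tridiagonal, with diagonal entries $\pm k\sin\theta_l$ and off-diagonal entries $\gamma/2$. They are invertible by diagonal dominance. With $E=\operatorname{diag}((-1)^l)$ we have $B_-=-EB_+E$, so
\[
(B_+^{-1}+B_-^{-1})_{lm}=\left[1-(-1)^{l+m}\right](B_+^{-1})_{lm}.
\]
The Schur complement of $B_+\oplus B_-$ in $H$ is $-\gamma^2/4$ times these entries, with $l,m\in\{1,d-1\}$. Both indices are odd, so the Schur complement vanishes. Hence $H$ has rank $n-2$, and $\operatorname{adj}(s-H)=0$ at $s=0$.

Now $N=\bm1^T\operatorname{adj}(s-H)\bm1/n$ and $\partial_sD=\operatorname{tr}\operatorname{adj}(s-H)$. It follows that $N(0,k)=0$, and that $D=Q-2(k/2)^n$ vanishes at least to second order at $s=0$. By the zero-counting argument of Appendix~\ref{app:red}, $D$ has exactly two zeros in $|s|\le2\gamma$. It therefore has no zero in this disc other than $s=0$.

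The radicand in Eq.~\eqref{chi} equals $-D/[4(k/2)^n]$. It thus has a square root $S(s)$ that is holomorphic in the disc and whose only zero is a simple one at $s=0$. By continuity, we can choose its sign so that $S=\sin(n\chi/2)$ on the whole boundary circle. There $|S|<1$, and by the maximum principle the same holds inside. Consequently $\chi=(2/n)\arcsin S$ and
\[
\frac N{\sin n\chi}=\frac N{2S\sqrt{1-S^2}}
\]
are holomorphic in the disc. The $s$-integral in Eq.~\eqref{W} vanishes, which proves Eq.~\eqref{zero}.

\section{Properties of the Large Deviation Function}\label{app:ld}

\emph{Angular dependence.} Since $\Lambda$ is a simple root and the largest real root of the real monic polynomial $D$, we have $\partial_sQ(\Lambda,k)>0$. For $k>0$, Eq.~\eqref{Lam} then shows that $\Lambda$ decreases strictly in $\phi\in[0,\pi/n]$.

Let $\bz_1,\bz_2$ have the same nonzero modulus and angles $0\le\psi_1<\psi_2\le\pi/n$, with $\bz_1$ inside the polygon. Because $\Lambda\ge\max_j\bk\cdot\be_j$, the supremum defining $\Phi(\bz_1)$ is attained at some $(k,\phi)$. We have $k>0$, since $\nabla\Lambda=0$ at the origin. By the symmetries of $\Lambda$, we may take $\phi\in[0,\pi/n]$.

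Put $\phi'=\min(\phi+\psi_2-\psi_1,\pi/n)$. Then
\[
|\phi'-\psi_2|\le|\phi-\psi_1|,\qquad \Lambda(k,\phi')\le\Lambda(k,\phi).
\]
The first inequality is strict if $\phi=\pi/n$, and the second is strict otherwise. Using $(k,\phi')$ as a trial point in Eq.~\eqref{Phi} gives $\Phi(\bz_2)>\Phi(\bz_1)$.

\emph{Expansion near the origin.} For the nearest-neighbour dynamics,
\[
\partial_sQ(\gamma,0)=\prod_{m=1}^{n-1}\gamma(1-\cos\theta_m)=n^2(\gamma/2)^{n-1}.
\]
By Eq.~\eqref{NQ}, the root of $Q=0$ near $\gamma$ is $\Lambda_{\rm iso}=\gamma+k^2/(2\gamma\eta)+O(k^4)$. The implicit function theorem applied to Eq.~\eqref{Lam} gives
\[
\Lambda=\Lambda_{\rm iso}(k)+\frac{k^n\cos n\phi}{n^2\gamma^{n-1}}+O(k^{n+2}).
\]
Let $\Phi_{\rm iso}$ be the Legendre transform of $\Lambda_{\rm iso}-\gamma$ near the origin. Its maximizer is $\bk=\gamma\eta\bz+O(|\bz|^3)$. The anisotropic term changes the transform by minus its value at this point, up to $O(|\bz|^{2n-2})$. Since $2n-2\ge n+1$, Eq.~\eqref{aniso} follows.

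\emph{Duality.} At $\phi=0$, write $H=\gamma C+kC'$. Here $C$ is half the adjacency matrix of the ring and $C'=\operatorname{diag}(\cos\theta_j)$. The discrete Fourier transform interchanges $C$ and $C'$. The set
\[
\mathcal N=\{(v^\dagger C'v,\ v^\dagger Cv):\ v\in\mathbb C^n,\ \|v\|=1\}
\]
is therefore symmetric under exchange of its coordinates. It is compact, and it is convex by the Toeplitz-Hausdorff theorem. Since $\Lambda(k,0)=\max_{(z,y)\in\mathcal N}(kz+\gamma y)$, Legendre duality gives $\Psi(z)=\max\{y:(z,y)\in\mathcal N\}$.

The largest eigenvalue of $C$ is $1$. It is simple and has a uniform eigenvector, so $(0,1)$ is the only point of $\mathcal N$ with $y=1$. By symmetry, $(1,0)$ is the only point with $z=1$. Being concave, $\Psi$ therefore decreases strictly from $1$ to $0$ on $[0,1]$.

Let $z'=\Psi(\Psi(z))$. By symmetry $(\Psi(z),z)\in\mathcal N$, so $z'\ge z$. Likewise $(z',\Psi(z))\in\mathcal N$, so $\Psi(z')\ge\Psi(z)$ and $z'\le z$. This proves Eq.~\eqref{dual}.

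\end{document}
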